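\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Dk}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[H\"older parametrizations of spheres]{On optimal H\"older parametrizations of self-affine and metric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

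\begin{abstract}
Let $T\subset\R^3$ be an integral self-affine tile whose boundary is a topological $2$-sphere. Thuswaldner and Zhang asked for a H\"older continuous homeomorphism $\Sp\to\partial T$ and for its best exponent. We construct such a homeomorphism, with H\"older continuous inverse, for every $T$. We determine the optimal exponent for all $T$ with respect to the pseudo-norm of the expanding matrix. With respect to the Euclidean norm we determine it for all self-similar tiles and for a large class of self-affine ones. It depends on two growth rates, one for area and one for length. These results come from a general theorem: every doubling, linearly locally contractible metric $2$-sphere is bi-H\"older equivalent to the round sphere, and the parametrization can have any exponent below $\min\{2/d,1/s\}$, where $d$ is the Assouad dimension and $s$ is the growth exponent of shortest chains. This bound is sharp for every quasi-self-similar sphere.
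\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a $3\times3$ integer matrix with all eigenvalues outside the closed unit disk, and let $\D\subset\Z^3$ have $|\det M|$ elements. The nonempty compact solution $T$ of
\[
MT=T+\D
\]
is a \emph{self-affine tile} if it has positive Lebesgue measure. Iteration gives $M^kT=T+\D_k$ with $\D_k=\D+M\D+\dots+M^{k-1}\D$. The sets $M^{-k}(T+z)$, $z\in\D_k$, are the \emph{subtiles of level $k$}.

For the planar analogues of these sets, Bandt and Wang~\cite{BW} characterized homeomorphy to a disk, and Akiyama and Loridant~\cite{AL} found H\"older parametrizations of the boundary (see also Rao and Zhang~\cite{RZ}). In dimension three, tiles with spherical boundary were exhibited by Conner and Thuswaldner~\cite{CT}, by Deng, Liu, and Ngai~\cite{DLN}, and by Thuswaldner and Zhang~\cite{TZ,TZ2}. The recognition theorems of Moore and Bing used in~\cite{CT,TZ} give no modulus of continuity. This led Thuswaldner and Zhang~\cite[Problem~4.2]{TZ} to ask for a H\"older continuous homeomorphism $\Sp\to\partial T$ whenever $\partial T$ is a sphere, and for the optimal exponent.

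The same question can be asked for any metric space $X$ homeomorphic to $\Sp$. We write $\alpha(X)$ for the supremum of all $\alpha$ for which an $\alpha$-H\"older homeomorphism $\Sp\to X$ exists. Quasisymmetric uniformization, as in Bonk and Kleiner~\cite{BK} or Meyer~\cite{Me}, yields H\"older homeomorphisms with an unspecified exponent, but many self-similar spheres are not quasisymmetric to $\Sp$. Sharp exponents are known for several constructions of H\"older surfaces that are not injective; see Wenger and Young~\cite{WY}, Badger and Palmer~\cite{BP}, and Shchepin~\cite{Sh}. In this paper we obtain sharp exponents for homeomorphisms.

To state the result for tiles we need two growth rates. Let $\cH_k$ be the graph whose vertices are the subtiles of level $k$ that meet $\partial T$, two of them being adjacent if they intersect. Let $n_k$ be its number of vertices. Let $\gamma_k$ be the supremum, over all $j\ge0$, of the distance in $\cH_{j+k}$ between two vertices whose ancestors of level $j$ intersect. If $\partial T$ is a sphere, both sequences are finite and submultiplicative (Lemma~\ref{lem:tile}), and we set
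\[
\rho=\lim_{k\to\infty}n_k^{1/k},\qquad \gamma=\lim_{k\to\infty}\gamma_k^{1/k},\qquad \Theta=\max\{\sqrt\rho,\gamma\}.
\]
If $T+\Z^3$ is a tiling, $\rho$ is the spectral radius of the neighbor graph of $T$. A \emph{pseudo-norm} for $M$ (cf.\ He and Lau~\cite{HL}) is a continuous function $w$ on $\R^3$, positive away from $0$, with $w(Mx)=|\det M|^{1/3}w(x)$. Any two pseudo-norms are comparable.

\begin{theorem}\label{thm:tile}
Let $T$ be a $3$-dimensional self-affine tile whose boundary is homeomorphic to $\Sp$, and let $\lambda$ be the smallest modulus of an eigenvalue of $M$.
\begin{enumerate}
\item For every $\alpha<\log\lambda/\log\Theta$ there is an $\alpha$-H\"older homeomorphism $\Sp\to\partial T$ with H\"older continuous inverse.
\item Suppose that all eigenvalues of $M$ have modulus $\lambda$, or that the characteristic polynomial of $M$ is irreducible and has a nonreal root of modulus $\lambda$. Then
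\[
\alpha(\partial T)=\frac{\log\lambda}{\log\Theta}.
\]
\item If distances in $\partial T$ are measured by a pseudo-norm, then for every $M$ the optimal exponent is $\log|\det M|/(3\log\Theta)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:box}
The digit set is arbitrary, and $\partial T$ may be wildly embedded, like the horned sphere in~\cite{CT}. If $M$ is a similarity, (2) reads $\alpha(\partial T)=\min\{2/\dim_B\partial T,\ \log\lambda/\log\gamma\}$, where $\dim_B$ is the box dimension. Some hypothesis is needed in (2): for the unit cube with $M=\operatorname{diag}(2,3,4)$ the formula would give $1/2$. When the smallest modulus belongs to a single real eigenvalue, we prove only the lower bound (1) for the Euclidean exponent.
\end{remark}

For the tiles of~\cite{TZ} we can estimate $\gamma$ explicitly. It turns out that the length term can be the decisive one.

\begin{corollary}\label{cor:ABC}
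Let $T$ be a tile as in \cite[Theorem~1.1]{TZ}, that is, with collinear digit set, $14$ neighbors, and characteristic polynomial $\chi(x)=x^3+Ax^2+Bx+C$, where $1\le A\le B<C$. Then $\gamma$ lies between the spectral radius of $M$ and the positive root of
\begin{equation}\label{eq:edge}
x^4=(A-1)x^3+(B-A)x^2+(C-B)x+C.
\end{equation}
If $A<B$ are fixed and $C\to\infty$ with $\chi$ irreducible, then eventually $\gamma>\sqrt\rho$, and
\[
\alpha(\partial T)=1-\frac{3A}{2C^{1/3}\log C}+O(C^{-2/3}).
\]
\end{corollary}

Theorem~\ref{thm:tile} rests on a result that needs no self-similarity. A metric space $(X,d)$ is \emph{doubling} if each ball is covered by a bounded number of balls of half the radius. It is \emph{linearly locally contractible} if for some $\lambda_0\ge1$ each ball $B(x,r)$ with $r<\diam X/\lambda_0$ is contractible in $B(x,\lambda_0r)$. An \emph{$r$-chain} is a finite sequence of points in which consecutive points have distance less than $r$. We use two exponents; in both definitions the bound is uniform in $0<r\le R$.
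\begin{itemize}
\item The \emph{Assouad dimension} $\dim_AX$ is the infimum of all $t$ such that each ball of radius $R$ is covered by $O((R/r)^t)$ balls of radius $r$.
\item The \emph{chain exponent} $s(X)$ is the infimum of all $t$ such that any two points at distance at most $R$ are joined by an $r$-chain with $O((R/r)^t)$ steps.
\end{itemize}
Put $\sigma(X)=\max\{\frac12\dim_AX,\,s(X)\}$. We call $X$ \emph{quasi-self-similar} if there is $L\ge1$ such that, for all $x\in X$ and all $R$ below a fixed bound, there is an $L$-bi-Lipschitz embedding $f$ of $(B(x,R),d/R)$ in $X$ whose image contains $B(f(x),1/L)$.

\begin{theorem}\label{thm:main}
Let $X$ be a metric space homeomorphic to $\Sp$.
\begin{enumerate}
\item If $X$ is doubling and linearly locally contractible, then $\sigma(X)<\infty$, and for every $\alpha<1/\sigma(X)$ there is an $\alpha$-H\"older homeomorphism $\Sp\to X$ with H\"older continuous inverse.
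\item If $X$ is quasi-self-similar, then it satisfies the hypotheses of (1), and
\[
\alpha(X)=\min\Big\{\frac2{\dim_AX},\frac1{s(X)}\Big\}.
\]
\end{enumerate}
\end{theorem}

Bonk and Kleiner~\cite{BK} proved that an Ahlfors $2$-regular, linearly locally contractible sphere is quasisymmetric to $\Sp$. This fails if $2$-regularity is weakened to doubling. Assertion (1) shows that bi-H\"older equivalence survives. For quasisymmetric spheres, such as the snowspheres of~\cite{Me}, only the dimension matters.

\begin{corollary}\label{cor:qs}
If $X$ is quasisymmetric to $\Sp$ and Ahlfors $Q$-regular, then $\alpha(X)=2/Q$.
\end{corollary}

The proof passes from fine polyhedral metrics on $X$ to coarse ones by two alternating steps. The first has almost optimal distortion. It combines the idea of packing the pieces of a surface into small round disks, which we take from Lytchak, Wenger, and Young~\cite{LWY,WY}, with separators in the manner of Lipton and Tarjan~\cite{LT}. The second step contracts all distances, which makes the limit map injective. It uses the theorem of Tutte~\cite{Tu} and Floater~\cite{Fl} on convex combination maps, and a covering theorem of J\o rgensen and Lang~\cite{JL} that builds on Fujiwara and Papasoglu~\cite{FP}.

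Section~\ref{sec:disks} contains the two extension results for triangulated disks behind these steps. Theorem~\ref{thm:main} and Corollary~\ref{cor:qs} are proved in Section~\ref{sec:metric}. In Section~\ref{sec:tiles} we return to tiles, and Section~\ref{sec:persp} lists open questions.

\section{Triangulated disks}\label{sec:disks}

After a lemma on boundary values in Section~\ref{sec:basic}, we map triangulated disks to the plane in two ways. In Section~\ref{sec:mass} we make the Lipschitz constant of the inverse map small, and in Section~\ref{sec:tutte} that of the map itself.

\subsection{Basic definitions}\label{sec:basic}
Polyhedra, planar domains, and their boundary curves carry their path metrics, so Lipschitz bounds can be checked piece by piece. An \emph{$(S,\kappa)$-map} is a $\kappa$-Lipschitz homeomorphism with $S$-Lipschitz inverse. The closed unit disk is denoted by $\Dk$.

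Fix $D\ge1$. A \emph{triangulated disk} $\Delta$ is a simplicial complex homeomorphic to $\Dk$, made of unit equilateral triangles, with at most $D$ triangles at each vertex. Its number of boundary edges is $\ell(\Delta)$. Let $\Delta^+$ be obtained by attaching $\partial\Delta\times[0,1]$ to $\Delta$ along $\partial\Delta\times\{0\}$.

\begin{lemma}\label{lem:collar}
There is $c_1=c_1(D)\ge1$ with the following properties.
\begin{enumerate}
\item There is a $(c_1,c_1)$-map $\Delta\to\Delta^+$ that sends each $x\in\partial\Delta$ to $(x,1)$.
\item If $S,\kappa\ge1$ and an $(S,\kappa)$-map $f:\Delta\to\Dk$ exists, then every $(S,\kappa)$-map $\beta:\partial\Delta\to\partial\Dk$ extends to a $(c_1S,c_1\kappa)$-map $\Delta\to\Dk$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the barycentric subdivision let $\psi$ be the piecewise affine function that is $0$ at boundary vertices and $1$ at all other vertices. Cut the annulus $\{\psi\le1/2\}$ along one interior edge at each boundary vertex. We get one disk for each boundary edge, and only finitely many shapes occur for given $D$. Hence the annulus is uniformly bi-Lipschitz to $\partial\Delta\times[0,1]$, by a map that is the identity on $\partial\Delta$. Now stretch the second factor by $2$.

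(2) After reflecting $f$ we may assume that $f|_{\partial\Delta}=e^{i\theta_0}$ and $\beta=e^{i\theta_1}$ have the same orientation, and that $|\theta_1-\theta_0|\le4\pi$. Put $\theta_t=(1-t)\theta_0+t\theta_1$. Each $\theta_t$ has slope between $1/S$ and $\kappa$ with respect to arc length. Map $\Delta^+$ to $\Dk$ by $f/2$ on $\Delta$ and by $(x,t)\mapsto\frac{1+t}2e^{i\theta_t(x)}$ on the collar. This is an $O(\kappa)$-Lipschitz homeomorphism. Its inverse is $O(S)$-Lipschitz, because locally
\[
|x-x'|\le S\,|\theta_t(x)-\theta_t(x')|\le S\big(|\theta_t(x)-\theta_{t'}(x')|+4\pi|t-t'|\big).
\]
Compose with the map from (1) and enlarge $c_1$.
\end{proof}

\subsection{Disks with a mass}\label{sec:mass}
The \emph{edge distance} of two vertices is their distance in the $1$-skeleton.

\begin{definition}
A \emph{mass} $\mu$ on $\Delta$ assigns a number at least $1$ to each triangle, subject to the following condition. If $t\ge1$ is an integer and the vertex $v$ has edge distance at least $t$ from $\partial\Delta$, then the triangles having a vertex at edge distance less than $t$ from $v$ have total mass at least $t^2$.
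\end{definition}

Let $\mu(\Delta)$ be the total mass. Every vertex has edge distance at most $\sqrt{\mu(\Delta)}$ from $\partial\Delta$.

\begin{lemma}\label{lem:split}
Let $\Delta$ be a triangulated disk with a mass and with more than one triangle. Write $\mu=\mu(\Delta)$ and $\ell=\ell(\Delta)$, and let $m\ge1$ be an integer. There is a connected subgraph $\Gamma\supset\partial\Delta$ of the $1$-skeleton, without vertices of degree one and with $|\Gamma|\le\ell+18m\sqrt\mu$ edges, that cuts $\Delta$ into triangulated disks $\Delta_1,\dots,\Delta_n$, where $2\le n\le6m+1$. The mass restricts to a mass on each $\Delta_i$, and each $\Delta_i$ is a single triangle or satisfies
\begin{equation}\label{eq:split}
\mu(\Delta_i)\le\mu/m,\qquad \ell(\Delta_i)\le\ell/m+36m\sqrt\mu.
\end{equation}
\end{lemma}

\begin{proof}
Join each interior vertex to one neighbor that is closer to $\partial\Delta$. This gives a forest $F$ rooted in $\partial\Delta$. The interior edges not in $F$ are dual to a spanning tree $F^*$ on the set of triangles, with degrees at most $3$. Give each triangle the weight
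\[
\frac{\text{its mass}}{\mu}+\frac{\text{its number of edges in }\partial\Delta}{\ell}.
\]
The total weight is $2$. Choose a root of $F^*$. As long as possible, mark a vertex farthest from the root among those whose subtree has weight greater than $1/m$, and remove that subtree. Between $1$ and $2m$ vertices get marked. Delete from the original tree $F^*$ all edges at marked vertices. This leaves $n$ subtrees, $2\le n\le6m+1$, each of which is a single vertex or has weight at most $1/m$.

Let $\Gamma$ consist of $\partial\Delta$, the $n-1$ edges dual to the deleted ones, and the paths in $F$ from their endpoints to $\partial\Delta$. It has at most $6m(1+2\sqrt\mu)\le18m\sqrt\mu$ interior edges and no vertex of degree one. It is connected with first Betti number $n$, so cutting along it produces $n$ disks. No subtree crosses $\Gamma$, so the disks correspond to the subtrees, and \eqref{eq:split} follows.

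If $v$ has edge distance at least $t$ from $\partial\Delta_i$ in $\Delta_i$, then every path in $\Delta$ that starts at $v$ and has fewer than $t$ edges avoids $\Gamma$. The mass condition for $v$ and $t$ in $\Delta_i$ is therefore the one in $\Delta$.
\end{proof}

\begin{proposition}\label{prop:disk}
For $0<\eps\le1/2$ there are $a,b,\kappa\ge1$, depending only on $D$ and $\eps$, such that every triangulated disk $\Delta$ with a mass $\mu$ admits an $(S,\kappa)$-map onto $\Dk$ with
\[
S=a\,\mu(\Delta)^{1/2+\eps}+b\,\ell(\Delta).
\]
\end{proposition}

\begin{proof}
Choose $m$ with $m^\eps\ge40c_1^2$, and put $\varrho=1/(20\sqrt m)$ and $E=c_1^2/\varrho$. Then
\begin{equation}\label{eq:E}
E\le\tfrac12m^{1/2+\eps}\le m,\qquad c_1^2\varrho\le1.
\end{equation}
The interior of $\Dk$ contains $6m+1$ disjoint closed disks of radius $\varrho$. Let $\Dk_n$ be $\Dk$ minus the interiors of the first $n$ of them. Only finitely many disks with $n\le6m+1$ holes can be glued from at most $36m$ unit squares. So there is $L=L(m)$ such that each of them has an $(L,L)$-map onto $\Dk_n$ that takes a prescribed boundary component to $\partial\Dk$. We may assume that a single triangle has an $(L,L)$-map onto $\Dk$. Put
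\[
\kappa=c_1^2L,\qquad b=EL,\qquad a=72mEb.
\]

We use induction on the number of triangles, the case of one triangle being clear. Apply Lemma~\ref{lem:split}, and glue the disks $\Delta_i^+$ in the same way as the $\Delta_i$ are glued in $\Delta$. By Lemma~\ref{lem:collar}~(1) there is a $(c_1,c_1)$-map from $\Delta$ onto the resulting disk $N\cup\Delta_1\cup\dots\cup\Delta_n$, where $N$ is the union of the collars.

The vertices of degree at least $3$ divide $\Gamma$ into at most $18m$ arcs, by Euler's formula. The holed disk $N$ consists of rectangles $e\times[0,1]$, at most two for each arc $e$. Rescaling these rectangles to unit squares, we obtain an $(L|\Gamma|,L)$-map $N\to\Dk_n$ that takes the outer boundary to $\partial\Dk$.

Let $S_i=L$ if $\Delta_i$ is a triangle, and let $S_i=a\mu(\Delta_i)^{1/2+\eps}+b\ell(\Delta_i)$ otherwise. By induction $\Delta_i$ has an $(S_i,\kappa)$-map onto $\Dk$. Rescale the $i$-th hole of $\Dk_n$ to unit size and apply Lemma~\ref{lem:collar}~(2) with the constants $\max\{S_i,L|\Gamma|\}$ and $\max\{\kappa,L/\varrho\}$. This extends our map over $\Delta_i$. Altogether we get an $(S',\kappa')$-map $\Delta\to\Dk$ with
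\[
\kappa'=c_1^2\max\{\varrho\kappa,L\}\le\kappa,\qquad S'=E\max\{L|\Gamma|,S_1,\dots,S_n\}.
\]
Here $EL\le EL|\Gamma|\le b\ell+18mb\sqrt\mu\le S$. If $\Delta_i$ is not a triangle, \eqref{eq:split} and \eqref{eq:E} give
\[
ES_i\le\tfrac a2\mu^{1/2+\eps}+b\ell+36mEb\sqrt\mu\le S.\qedhere
\]
\end{proof}

\subsection{Convex combination maps}\label{sec:tutte}
We use the following theorem of Floater~\cite{Fl}. Let $f$ be a simplexwise affine map from a triangulation of a disk to $\R^2$ that takes the boundary homeomorphically onto the boundary of a convex polygon. Assume that no interior edge has both ends on the boundary, and that the image of each interior vertex is a convex combination, with positive weights, of the images of its neighbors. Then $f$ is injective.

The next lemma is a discrete relative of the $p$-harmonic replacement in~\cite{IKO}.

\begin{lemma}\label{lem:tutte}
Let $\Pi$ be a convex polygon and $\beta:\partial\Delta\to\partial\Pi$ a homeomorphism that is affine on edges. Suppose that $\beta$ extends to a map from the vertices of $\Delta$ to $\R^2$ that sends adjacent vertices to points at distance at most $\delta$. Then $\beta$ extends to a piecewise affine $O(\delta)$-Lipschitz homeomorphism $\Delta\to\Pi$. The implied constant is absolute.
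\end{lemma}

\begin{proof}
Pass to the barycentric subdivision, in which no interior edge has both ends on the boundary. Let $p$ be its number of edges. Among the maps $f$ from its vertices to $\R^2$ that agree with $\beta$, minimize
\[
\sum_{\text{edges }xy}\big(\delta^2+|f(x)-f(y)|^2\big)^p.
\]
The given extension shows that the minimum is at most $p(2\delta^2)^p\le(4\delta^2)^p$. So a minimizer satisfies $|f(x)-f(y)|\le2\delta$ on every edge. The vanishing of the gradient at an interior vertex is the convex combination condition, and Floater's theorem applies.
\end{proof}

\section{Metric results}\label{sec:metric}

Sections~\ref{sec:graphs} and~\ref{sec:equi} construct polyhedral metrics on $X$ at all scales. The two coarsening steps are Propositions~\ref{prop:A} and~\ref{prop:B}, and we combine them in Section~\ref{sec:proof}.

Until then $X$ is a doubling, linearly locally contractible sphere. We replace $d(x,y)$ by the infimum of the diameters of paths from $x$ to $y$. This is a bi-Lipschitz change. Afterwards, points at distance less than $r$ are joined by a path of diameter less than $r$, and open balls are connected. In particular $s(X)\le\dim_AX<\infty$. Fix $\sigma>\tau>\sigma(X)$.

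\emph{Constants implied by $O(\cdot)$ depend only on $X$, $\sigma$, and $\tau$. Those implied by $O_D(\cdot)$ may also depend on $D$.} We work at scales $R\le r_0$, where $r_0$ is so small that the sets of diameter $O(R)$ below are small compared with $\diam X/\lambda_0$.

\subsection{Graphs with small faces}\label{sec:graphs}
Let $Y\subset X$ be a continuum of small diameter $t>0$, and let $x\in Y$. Then $Y$ is contractible in $B(x,2\lambda_0t)$. By Borsuk's separation criterion it does not separate two points outside this ball. So $X\setminus Y$ has exactly one large component. We call its complement the \emph{hull} of $Y$. The hull has diameter $O(t)$, and it contains the hull of each of its subcontinua. Hulls of disjoint continua are nested or disjoint.

The \emph{faces} of a finite graph embedded in $X$ are the components of its complement. The faces of a $2$-connected graph are Jordan domains.

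\begin{lemma}\label{lem:graph}
Let $G\subset X$ be a finite graph, and let $t\le t'$ be small.
\begin{enumerate}
\item If all faces of $G$ have diameter at most $t$, then $G$ has a $2$-connected subgraph whose faces have diameter $O(t)$.
\item Let $V\subset G$ be $t$-dense in $X$. Suppose that any two points of $V$ at distance at most $3t$ are joined by a path in $G$ of diameter at most $t'$. Then all faces of $G$ have diameter $O(t')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the graph is disconnected or has a cut vertex, there is a Jordan curve that has points of the graph on both sides and lies in one face $F$, apart from at most one vertex. Delete the part of the graph in its small open side. The new face lies in the hull of $\overline F$. Repeat this until the graph is $2$-connected. At each stage, every face lies in the hull of the closure of an original face.

(2) Let $x,y\notin G$ and $u=d(x,y)>30\lambda_0t'$. The closures of $B(x,u/3)$ and $B(y,u/3)$ are disjoint continua, so some Jordan curve $J$ separates them. Divide $J$ into arcs of diameter at most $t$. Join each division point to a point of $V$ at distance at most $t$ by a path of diameter less than $2t$, and join consecutive points of $V$ in $G$. The resulting closed path in $G$ differs from $J$ by a sum of loops of diameter at most $6t'$ that meet $J$. These loops are contractible in $X\setminus\{x,y\}$. Hence the closed path is nonzero in $H_1(X\setminus\{x,y\})$, and $G$ separates $x$ from $y$.
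\end{proof}

An \emph{$R$-frame} is a simple $2$-connected graph in $X$ whose faces have diameter $O(R)$ and such that each ball of radius $R$ meets $O(1)$ edges.

\begin{lemma}\label{lem:frame}
Take a triangulation of $X$ with triangles of diameter at most $R$, and a maximal $R$-separated set $V$ of its vertices. For any two points of $V$ at distance at most $6R$, let an edge path of diameter $O(R)$ between them be given. Then the union of these paths contains an $R$-frame, each edge of which is half of an edge path of the triangulation.
\end{lemma}

\begin{proof}
By doubling we can color the paths with $O(1)$ ordered colors so that paths of the same color are disjoint. We grow a forest with roots $V$. Run through the paths in the order of their colors, and add each edge that leads to a vertex not yet in the forest. A vertex added by a path is joined, within the forest and within that path, to a root or to a vertex added by a path of smaller color. So all trees have diameter $O(R)$.

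For any two trees that are joined by an edge of one of the paths, add one such edge. Each given path can be replaced by a path in the new graph through the same sequence of trees. By Lemma~\ref{lem:graph} the new graph has a $2$-connected subgraph $G$ with faces of diameter $O(R)$.

Each tree is incident with $O(1)$ added edges, and $G$ has no vertex of degree one. So each tree contains $O(1)$ branch points of $G$, all of degree $O(1)$. The arcs between branch points lie on boundaries of faces and have diameter $O(R)$. We take the branch points and the midpoints of these arcs as vertices.
\end{proof}

\subsection{Equilateral metrics}\label{sec:equi}
\begin{definition}
An \emph{$(r,D)$-metric} is a path metric $g$ on $X$ obtained from a simplicial triangulation by identifying each triangle with a unit equilateral triangle. We require that each triangle has $d$-diameter at most $Dr$ and that each $d$-ball of radius $r$ meets at most $D$ triangles.
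\end{definition}

Balls are connected, and disjoint subcomplexes have $g$-distance at least $\sqrt3/2$. Therefore
\begin{equation}\label{eq:compare}
d(x,y)<r\ \Longrightarrow\ g(x,y)\le D,\qquad\qquad g(x,y)\le\tfrac12\ \Longrightarrow\ d(x,y)\le2Dr.
\end{equation}

Let $G$ be an $R$-frame. Replace each face by a regular polygon with unit sides and the same number of sides, which is $O(1)$. This gives a polyhedral sphere $Z(G)$. Coning the polygons from their centers and making all triangles equilateral changes lengths by a factor $O(1)$. Suppose that $F:X\to Z(G)$ is a homeomorphism for which the preimage of each polygon lies within $O(R)$ of the corresponding face. Then the pullback of the equilateral metric is an $(R,O(1))$-metric, which we call the metric \emph{induced} by $F$.

Lemma~\ref{lem:frame} applies to any sufficiently fine triangulation. Hence $(R,O(1))$-metrics exist for all $R\le r_0$. Triangulations of this kind were first constructed in \cite[Section~6]{BK}.

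\subsection{Coarsening with almost optimal distortion}
\begin{proposition}\label{prop:A}
Let $g$ be an $(r,D)$-metric, let $K\ge D$, and let $R=Kr\le r_0$. There is an $(R,O(1))$-metric $g'$ with $g'\le O_D(1)\,g$ and $g\le O_D(K^\sigma)\,g'$.
\end{proposition}

\begin{proof}
Since $\tau>s(X)$, there is $L\ge2$ such that any two points at distance at most $u$ are joined by a $(u/L)$-chain with at most $L^\tau$ steps. Apply this to each step, and iterate. For $u\ge r$ we obtain an $r$-chain of diameter $O(u)$ with $O((u/r)^\tau)$ steps. Thus two vertices of the triangulation of $g$ at distance at most $u$ are joined by a path with $O_D((u/r)^\tau)$ edges and diameter $O(u+Dr)$.

Apply Lemma~\ref{lem:frame} with such paths. They have diameter $O(R)$ because $Dr\le R$. Let $\Delta$ be a closed face of the resulting frame $G$. It is a triangulated disk with $O_D(K^{2\tau})$ triangles. Its boundary lies in $O(1)$ of the paths, so $\ell(\Delta)=O_D(K^\tau)$.

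We construct a mass on $\Delta$. Let $J\ge0$ be minimal with $2^Jr\ge\diam\Delta$. For $0\le j\le J$ choose a maximal $2^jr$-separated set $V_j$ of vertices of $\Delta$. Then $|V_j|=O((K/2^j)^{2\tau})$. Put $t_j=t_02^{j\tau}$, where $1\le t_0=O_D(1)$ is so large that vertices at distance at most $2^jr$ have edge distance at most $t_j$ in $X$. Give each triangle of $\Delta$ the mass $t_0^2$. For each $j$ and each point of $V_j$, add $t_{j+1}^2$ to one triangle of $\Delta$ containing that point.

Let $v$ have edge distance at least $t$ from $\partial\Delta$. Then $t\le t_J$. The mass condition is clear for $t\le t_0$. If $t_j<t\le t_{j+1}$, some point of $V_j$ is joined to $v$ by a path with fewer than $t$ edges. This path stays in $\Delta$, and the point contributes $t_{j+1}^2\ge t^2$. So we have a mass, and $\mu(\Delta)=O_D(K^{2\tau}\log2K)$.

For small $\eps$, Proposition~\ref{prop:disk} gives an $(O_D(K^\sigma),O_D(1))$-map $\Delta\to\Dk$. Map each edge of $G$ with constant speed onto the corresponding edge of $Z(G)$. On $\partial\Delta$ the speed lies between $1/\ell(\Delta)$ and $2$. The polygons of $Z(G)$ are uniformly bi-Lipschitz to $\Dk$. By Lemma~\ref{lem:collar}~(2), the map extends over each face as an $(O_D(K^\sigma),O_D(1))$-map. Let $g'$ be the induced metric.
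\end{proof}

\subsection{Coarsening with contraction}
\begin{proposition}\label{prop:B}
For all $D\ge1$ and $\theta>0$ there are $K\ge2$ and $c>0$ with the following property. For every $(r,D)$-metric $g$ with $R=Kr\le r_0$ there is an $(R,O(1))$-metric $g'$ with $cg\le g'\le\theta g$.
\end{proposition}

\begin{proof}
Let $q$ be a large integer. We choose $K$ so large in terms of $q$ and $D$ that the sets of $g$-diameter $O(q)$ occurring below have $d$-diameter less than $R$. Triangles and vertices are those of $g$ unless stated otherwise.

\smallskip\noindent\emph{Step 1: a cover with three colors.}
By J\o rgensen and Lang \cite[Theorem~2 and Proposition~1]{JL}, there is a universal $c_2$ such that for each $n$ every connected planar graph is covered by three families of sets of diameter at most $c_2n$, with distinct members of one family at distance at least $n$. Apply this, with a suitable $n=O(1)$, to the $1$-skeleton of some $(R,O(1))$-metric. Assign each triangle of that metric to a set containing one of its vertices. We get families $\cU_1,\cU_2,\cU_3$ of sets of diameter $O(R)$ that together cover $X$, with distinct members of one family at distance at least $10R$.

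\smallskip\noindent\emph{Step 2: holes.}
For $U\in\cU_1$, the open $R$-neighborhood of $U$ has $O(1)$ components, since each contains a ball of radius $R$. So the triangles meeting it form $O(1)$ \emph{clusters}, that is, unions of triangles connected through common edges. As long as two clusters have $g$-distance at most $q$, merge them by adding all triangles that meet a shortest path between them. After $O(1)$ mergers all clusters are more than $q$ apart in $g$, and they lie within $2R$ of $U$.

The hull of a cluster is a closed disk, because both its triangles and the remaining triangles are connected through common edges. We call the maximal hulls, taken over all $U$, the \emph{holes}. They cover $\bigcup\cU_1$, have diameter $O(R)$, and are more than $q$ apart in $g$. Each contains a ball of radius $R$, so a set of diameter $O(R)$ meets $O(1)$ holes. Let $\Sigma$ be the complement of their interiors.

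\smallskip\noindent\emph{Step 3: wide rectangles between holes.}
At each vertex let $u$ be the edge distance to the union of the triangles that meet $\bigcup\cU_2$, and extend $u$ affinely. We fix integers $Q_1,Q_2=O(q)$ below. For $0\le j<Q_2$ the set $\{u=j+\frac12\}$ is a disjoint union of Jordan curves. They lie in the $1$-skeleton of the \emph{midpoint subdivision}, in which each triangle is cut into four, and they cross the boundaries of holes transversally. Each curve lies within $R$ of exactly one $U\in\cU_2$. Let $L_{U,j}$ be the union of the curves belonging to $U$. It separates $U$ from the complement of the $R$-neighborhood of $U$.

A \emph{strand} is a component of some $\Sigma\cap L_{U,j}$ that joins two different holes. Distinct strands are disjoint, so they are more than $1/3$ apart in $g$. Call two holes $H,H'$ \emph{adjacent} if at least $Q_1$ strands join them. These strands cut the annulus between $H$ and $H'$ into cyclically ordered strips. All strips but one lie in the hull of a set of diameter $O(R)$, so only $O(1)$ strips contain holes. For suitable $Q_1$ there are thus $20q$ consecutive small strips without holes.

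Their closed union is a rectangle $W\subset\Sigma$ of diameter $O(R)$. Its \emph{ends} lie on $\partial H$ and $\partial H'$, and its \emph{sides} are strands. A path in $W$ from the middle strand to a side has $g$-length greater than $3q$. Any strand that meets $W$ lies in $W$ and joins $H$ to $H'$. Hence the rectangles of different adjacent pairs are disjoint.

For each $U\in\cU_2$, only $O(Q_1)$ strands belonging to $U$ join nonadjacent holes. For suitable $Q_2$ there is therefore $j(U)<Q_2$ such that all strands in $L_{U,j(U)}$ join adjacent holes.

\smallskip\noindent\emph{Step 4: one arc in each rectangle.}
Fix $W$, $H$, and $H'$. Let $v$ be the distance from $\partial H$ in the $1$-skeleton of the midpoint subdivision of $\Sigma$, whose edges have length $1/2$, and extend $v$ affinely. Then $v>q$ on $\partial H'$. Follow the middle strand from $H$ to $H'$, and let $x$ be its last vertex with $v(x)\le q$. Then $v(x)=q$. Replace the part before $x$ by a shortest edge path in $\Sigma$ from $\partial H$ to $x$.

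The result is an arc $e\subset W$ that meets the holes only at its endpoints. A path in $W$ from $e$ to a side has length greater than $2q$. The function $\varphi_e=\min\{v/q,1\}$ is $(2/q)$-Lipschitz on $\Sigma$. It equals $0$ on $\partial H$ and $1$ on $\partial H'$, and it is nondecreasing along $e$.

\smallskip\noindent\emph{Step 5: the frame.}
Let $G_0$ be the union of the boundaries of the holes and the sets $\Sigma\cap L_{U,j(U)}$. A face of $G_0$ is the interior of a hole, or lies within $R$ of a member of $\cU_2$, or is contained in a member of $\cU_3$. By Lemma~\ref{lem:graph}~(1), $G_0$ has a $2$-connected subgraph $G_1$ with faces of diameter $O(R)$.

Let $V$ be the set of points of $G_1$ on boundaries of holes. It is $O(R)$-dense, because $G_1$ is connected and $O(R)$-dense, and the components of the sets $\Sigma\cap L_{U,j}$ have diameter $O(R)$. Two points of $V$ at distance $O(R)$ are joined by an arc of diameter $O(R)$ in $G_1$: use the boundaries of the faces met by a short path in $X$. Each excursion of this arc away from the holes either returns to the same hole or is a strand between adjacent holes. So the arc can be replaced by a path of diameter $O(R)$ in the graph $G_2$ formed by the boundaries of the holes and the arcs $e$. By Lemma~\ref{lem:graph}~(2), the faces of $G_2$ have diameter $O(R)$.

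Prolong the arcs $e$ disjointly to one interior point of each hole. This gives a simple graph with one vertex for each hole and with faces of diameter $O(R)$. By Lemma~\ref{lem:graph}~(1) it contains an $R$-frame $G$. From now on we keep only the holes and arcs that belong to $G$.

\smallskip\noindent\emph{Step 6: boundary values.}
Consider a closed face of $G$ and its polygon $\Pi\subset Z(G)$. Removing the interiors of the holes at its corners leaves a disk $\Delta$, which is a subcomplex of the midpoint subdivision. Its boundary consists alternately of arcs $e$ and of nondegenerate arcs on distinct holes. Define $\varphi:\partial\Delta\to\partial\Pi$ by mapping each $e$ to its side of $\Pi$ by $\varphi_e$, and each of the other arcs to the corresponding corner.

We claim that $\varphi$ is $O(1/q)$-Lipschitz for the path metric of $\Delta$. As $\diam\Pi=O(1)$, it suffices to consider a path in $\Delta$ of length at most $q$ between two boundary points. If one endpoint lies on an arc $e$, the path stays in the rectangle $W$ of $e$, and on $W\cap\partial\Delta$ the map $\varphi$ is given by $\varphi_e$. Otherwise both endpoints lie on the same hole and have the same image. This proves the claim. Extending each coordinate, we obtain an $O(1/q)$-Lipschitz map $\Delta\to\R^2$.

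\smallskip\noindent\emph{Step 7: the homeomorphism.}
Let $0<\eta\le1/q$. Cut off each corner of $\Pi$ at distance $\eta$ along its two sides, and call the resulting convex polygon $\Pi^\eta$. Map each $e$ onto its shortened side by
\[
\eta+(1-2\eta)\big((1-\eta)\varphi_e+\eta\psi_e\big),
\]
where $\psi_e:e\to[0,1]$ is normalized arc length. Map the other arcs of $\partial\Delta$ with constant speed onto the new sides. This is a homeomorphism $\partial\Delta\to\partial\Pi^\eta$ that is affine on edges and differs from $\varphi$ by $O(\eta)$. By Step~6 and Lemma~\ref{lem:tutte}, it extends to a piecewise affine $O(1/q)$-Lipschitz homeomorphism $\Delta\to\Pi^\eta$. The maps of neighboring faces agree on the arcs $e$.

The corners cut off around a vertex of $Z(G)$ form a disk, and the boundary of the corresponding hole $H$ is mapped onto the boundary of this disk. After rescaling by $1/\eta$, neither the disk nor this map depends on $\eta$. Choose a bi-Lipschitz extension over $H$ and scale it back. For small $\eta$ it is $(1/q)$-Lipschitz.

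The numbers of triangles in $\Delta$ and $H$ are bounded in terms of $K$ and $D$. So only finitely many extension problems occur, and we make the same choices for isomorphic ones. Then $\eta$ and the Lipschitz constants of the inverse maps do not depend on $r$ or $g$. The resulting homeomorphism $X\to Z(G)$ induces a metric with $cg\le g'\le O(1/q)\,g$. It remains to take $q$ large in terms of $\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:qs}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(1)]
The constants $O(1)$ in the $(R,O(1))$-metrics produced in Section~\ref{sec:equi} and in Propositions~\ref{prop:A} and~\ref{prop:B} do not depend on $D$. Fix $D$ larger than all of them, and let $c_3$ bound the constants implied by $O_D$ in Proposition~\ref{prop:A}. Let $K_1$ and $c$ be given by Proposition~\ref{prop:B} for $\theta=1/(2c_3)$. For $K\ge D$ put
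\[
P=K_1K,\qquad\Lambda=c_3K^\sigma/c,\qquad r_k=r_0P^{-k}.
\]
Applying the two propositions in turn to an $(r_{k+1},D)$-metric $g_{k+1}$, we get an $(r_k,D)$-metric $g_k$ with $2g_k\le g_{k+1}\le\Lambda g_k$.

Given $n$, start with any $(r_n,D)$-metric and construct $g_{n-1},\dots,g_0$ in this way. Then $2^kg_0\le g_k\le\Lambda^kg_0$ for $k\le n$. The number of triangles of $g_0$ is bounded independently of $n$. So there is an $L$-bi-Lipschitz homeomorphism $h_n:\Sp\to(X,g_0)$ with $L$ independent of $n$. By \eqref{eq:compare}, for $k\le n$,
\begin{align*}
|x-y|\le\Lambda^{-k}/(2L)\ &\Longrightarrow\ d(h_n(x),h_n(y))\le2Dr_k,\\
d(h_n(x),h_n(y))<r_k\ &\Longrightarrow\ |x-y|\le LD\,2^{-k}.
\end{align*}
Choose a subsequence that converges on a countable dense set. By the first implication it converges uniformly. The limit $h$ is surjective and satisfies both implications for all $k$. Hence $h$ is a homeomorphism with H\"older exponent $\log P/\log\Lambda$, and $h^{-1}$ has H\"older exponent $\log2/\log P$. As $K\to\infty$ the first exponent tends to $1/\sigma$, and $\sigma>\sigma(X)$ was arbitrary.
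\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(2)]
Let $L$ and $f$ be as in the definition of quasi-self-similarity. Pulling back a fixed fine finite cover of $X$ by the maps $f$ shows that $X$ is doubling. There is $\eta\in(0,1)$ such that each ball of radius $\eta$ is contractible in the concentric ball of radius $1/L$. Pulling back, we see that $B(x,\eta R/L)$ is contractible in $B(x,R)$. So (1) applies.

Conversely, let $h:\Sp\to X$ be an $\alpha$-H\"older homeomorphism. For $t\le1$, the space $X$ is covered by $O(t^{-2/\alpha})$ sets of diameter $t$, and the image of a shortest arc of $\Sp$ contains a $t$-chain with $O(t^{-1/\alpha})$ steps between its ends. Here the constants depend on $h$. Since $h^{-1}$ is uniformly continuous, this image has diameter less than $1/L$ if its ends are close enough. Pull back these covers and chains by the maps $f$, with $t=r/(LR)$. This gives $\dim_AX\le2/\alpha$ and $s(X)\le1/\alpha$.
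\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qs}]
The Hausdorff and Assouad dimensions of $X$ equal $Q\ge2$, so $\alpha(X)\le2/Q$. Doubling and linear local contractibility are quasisymmetric invariants. It therefore suffices to prove $s(X)\le Q/2$.

Let $f:X\to\Sp$ be quasisymmetric, let $d(x,y)=R\ge r$, and put $b=|f(x)-f(y)|$. The images of $B(x,R/4)$ and $B(y,R/4)$ contain round disks about $f(x)$ and $f(y)$ of radius comparable to $b$. Join these disks by a family of parallel circular arcs of length $O(b)$, so that a set of diameter $u$ meets a proportion $O(u/b)$ of them. Their preimages lie in a ball of radius $O(R)$ about $x$.

Take a maximal $(r/2)$-separated set $x_1,\dots,x_N$ in this ball, and let $b_i=\diam f(B(x_i,r/2))$. The disjoint sets $f(B(x_i,r/4))$ contain round disks of radius comparable to $b_i$ and lie within $O(b)$ of $f(x)$. Thus $\sum b_i^2=O(b^2)$. Some arc therefore meets only
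\[
O\Big(\sum b_i/b\Big)=O(\sqrt N)=O\big((R/r)^{Q/2}\big)
\]
of the sets $f(B(x_i,r/2))$. Let $\nu(R)$ be the number of steps needed to join any two points at distance at most $R$ by an $r$-chain. We have shown that $\nu(R)\le O((R/r)^{Q/2})+2\nu(R/4)$. Iteration gives $\nu(R)=O((R/r)^{Q/2})$.
\end{proof}

\section{Boundaries of tiles}\label{sec:tiles}

Let $T$ be as in Theorem~\ref{thm:tile}. We first give $\partial T$ a metric in which it is quasi-self-similar, and then compare this metric with the Euclidean one. Implied constants may now depend on $T$.

\subsection{A self-similar metric}
Choose a norm $|\cdot|$ on $\R^3$ and $a>1$ with $|M^{-1}x|\le|x|/a$, and put
\[
\delta(x,y)=\sup_{k\in\Z}a^{-k}\min\{1,|M^k(x-y)|\}.
\]
This is a translation invariant metric with $\delta(Mx,My)=a\,\delta(x,y)$ and
\begin{equation}\label{eq:delta}
\delta(x,y)<a^{-k}\ \Longrightarrow\ |M^k(x-y)|<1\ \Longrightarrow\ \delta(x,y)\le a^{-k}.
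\end{equation}

\begin{lemma}\label{lem:tile}
The sphere $X=(\partial T,\delta)$ is quasi-self-similar. The limits $\rho$ and $\gamma$ exist, and $\dim_AX=\log\rho/\log a$ and $s(X)=\log\gamma/\log a$.
\end{lemma}

\begin{proof}
Let $U$ be the open $2$-neighborhood of $[0,1]^3$ for the norm $|\cdot|$. Only finitely many integer translates of $T$ meet $U$. So there are only finitely many sets $(M^kT-z)\cap U$ with $k\ge0$ and $z\in\Z^3$, and all of them occur for $k$ at most some $k_0$. Given $x\in\partial T$ and $k\ge0$, choose $z$ with $M^kx-z\in[0,1]^3$, and choose $k'\le k_0$ and $z'$ that give the same set. The map $y\mapsto M^{-k'}(M^ky-z+z')$ is a $\delta$-similarity. It takes the ball of radius $a^{-k}$ about $x$ in $X$ onto a ball of radius $a^{-k'}$ in $X$. Hence $X$ is quasi-self-similar, and so doubling and linearly locally contractible.

A subtile that meets $\partial T$ meets the boundary of each of its ancestors, so $n_{j+k}\le n_jn_k$. Subtiles of level $k$ have $\delta$-diameter $O(a^{-k})$, and a set of $\delta$-diameter $O(a^{-k})$ meets $O(1)$ of them. Thus a ball of radius $a^{-j}$ in $X$ is covered by $O(n_k)$ balls of radius $a^{-j-k}$, while covering $X$ by balls of radius $a^{-k}$ takes at least a constant times $n_k$ of them. This gives $\dim_AX$.

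Two points of $X$ at distance $O(a^{-k})$ are joined in $X$ by a path of diameter $O(a^{-k})$. Hence they are joined by an $a^{-k}$-chain with $O(1)$ steps, and subtiles containing them have distance $O(1)$ in $\cH_k$. It follows that $\gamma_k$ is comparable to the supremum over $j$ of the number of steps needed to join points at distance at most $a^{-j}$ by an $a^{-j-k}$-chain. In particular $\gamma_k$ is finite. Replacing each vertex of a path in $\cH_{j+k}$ by a descendant in $\cH_{j+k+l}$ shows that $\gamma_{k+l}\le\gamma_k\gamma_l$. This gives $s(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tile}}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:tile},
\begin{equation}\label{eq:alphadelta}
\alpha(\partial T,\delta)=\frac{\log a}{\log\Theta},
\end{equation}
and each smaller exponent is realized by a homeomorphism with H\"older inverse. A pseudo-norm is comparable to $\delta(\cdot,0)^{\log|\det M|/(3\log a)}$, which proves (3). By \eqref{eq:delta}, the identity from $(\partial T,\delta)$ to $(\partial T,|\cdot|)$ is H\"older with every exponent below $\log\lambda/\log a$, and its inverse is H\"older. This proves (1).

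For (2), let $E$ be the sum of the generalized eigenspaces of $M$ for eigenvalues of modulus greater than $\lambda$. Let $\pi$ be the projection along $E$ onto the complementary invariant subspace. The set $Z=\partial T+\Z^3$ is closed and nowhere dense, and $MZ\subset Z$.

We claim that no nondegenerate continuum in $Z$ lies in a translate of $E$. This is clear if $E=\{0\}$. Otherwise $E$ is a line and the characteristic polynomial is irreducible, so $E$ is spanned by a vector with rationally independent coordinates. If $Z$ contained a segment parallel to $E$, it would contain arbitrarily long ones. By Kronecker's theorem $Z$ would then be dense, a contradiction.

Consequently there is $c>0$ such that $\diam\pi Y\ge c$ for each continuum $Y\subset Z$ with $\diam Y\ge1$, diameters being taken in $|\cdot|$. Indeed, otherwise we could pass to subcontinua of diameter $1$, translate them by $\Z^3$ into a bounded set, and take a Hausdorff limit that contradicts the claim.

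Let $h:\Sp\to\partial T$ be an $\alpha$-H\"older homeomorphism, let $\eps>0$, and suppose that $\delta(h(x),h(y))>a^{-k}$ with $k\ge0$. Let $Y$ be the image of a shortest arc from $x$ to $y$. By \eqref{eq:delta}, the continuum $M^kY\subset Z$ has diameter at least $1$. So
\[
c\le\diam M^k\pi Y\le c_4(\lambda+\eps)^k|x-y|^\alpha
\]
with $c_4$ independent of $x$, $y$, and $k$. Thus $h$ is H\"older for $\delta$ with exponent $\alpha\log a/\log(\lambda+\eps)$. By \eqref{eq:alphadelta} we get $\alpha\le\log(\lambda+\eps)/\log\Theta$, and (2) follows.\qed

\subsection{Proof of Corollary~\ref{cor:ABC}}
We have $\diam M^kT=O(\gamma_k)$, so $\gamma$ is at least the spectral radius of $M$.

By \cite[Section~3]{TZ}, the $2$-fold, $3$-fold, and $4$-fold intersections of level $i$ in $\partial T$ are the faces, edges, and vertices of a cell decomposition. Each face consists of $O(1)$ faces of the next level. Edges are subdivided according to the graph in \cite[Table~2]{TZ}.

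Let $x>1$ be the positive root of \eqref{eq:edge}, and define positive numbers $u_1,u_2,u_3$ by
\[
x^3u_1=C-B+u_2,\qquad xu_2=A-1+u_1,\qquad x^2u_3=B-A+u_3.
\]
Then \eqref{eq:edge} says that $u_1+u_2+u_3=1$. Give the three triples of successors in that table, in their order of appearance, the weights $(u_1,u_2,u_3)$, $(u_2,u_3,u_1)$, and $(u_3,u_1,u_2)$. The displayed equations say that these weights extend to a positive eigenvector with eigenvalue $x$. So an edge of level $i$ consists of $O(x^k)$ edges of level $i+k$.

A vertex of level $i+1$ is joined to a vertex of level $i$ by $O(1)$ edges of level $i+1$. Vertices of level $j$ at $\delta$-distance $O(a^{-j})$ are joined by $O(1)$ edges of level $j$. Summing a geometric series, we get $\gamma_k=O(x^k)$.

Now fix $A<B$, put $t=C^{1/3}$, and let implied constants depend only on $A$ and $B$. Both $x$ and the spectral radius of $M$ equal $t+A/3+O(1/t)$, so the same holds for $\gamma$. The other two eigenvalues are nonreal, of modulus $\lambda=t-A/6+O(1/t)$.

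The number $\rho$ is the spectral radius of the matrix $\mathsf A$ of the neighbor graph \cite[Table~1]{TZ}, where we omit $0$ and identify opposite neighbors. This graph has a cycle of length $3$ and multiplicity $(C-A)(C-B)$. It shares a vertex with a cycle of length $2$ and multiplicity $A(C-B+1)$. For $y\ge t^2/2$ all other cycles contribute $O(t^{-2})$ to the expansion of the determinant, so
\[
\det(I-\mathsf A/y)=1-\frac{C^2}{y^3}-\frac{AC}{y^2}+O(t^{-2}).
\]
Hence $\sqrt\rho=t+A/6+O(1/t)$, which is less than $\gamma$ for large $C$. Theorem~\ref{thm:tile}~(2) now gives
\[
\alpha(\partial T)=\frac{\log\lambda}{\log\gamma}=1-\frac A{2t\log t}+O(t^{-2}),
\]
as claimed.\qed

\section{Perspectives}\label{sec:persp}

Theorem~\ref{thm:tile} leaves the Euclidean exponent open when the smallest modulus belongs to a single real eigenvalue, and for the remaining reducible matrices. In the first case the space $E$ is a plane, and $\partial T$ contains continua parallel to it. At small scales their Euclidean diameter is much smaller than that of the subtiles they cross, and a parametrization may profit from this, as in Remark~\ref{rem:box}.

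\begin{problem}
Determine $\alpha(\partial T)$ in the cases not covered by Theorem~\ref{thm:tile}~(2). When is the supremum attained?
\end{problem}

We know no closed formula for $\gamma$ in general. For the tiles of Corollary~\ref{cor:ABC} we expect the lower bound to be exact when $C$ is large.

\begin{conjecture}
For fixed $1\le A<B$ and large $C$, the number $\gamma$ equals the spectral radius $\lambda_{\max}$ of $M$. For irreducible $\chi$ this means that $\alpha(\partial T)=\log\lambda/\log\lambda_{\max}$.
\end{conjecture}

Finally, if $T$ is a tame ball, one may ask whether our parametrizations extend to homeomorphisms of $\R^3$ with the same H\"older exponent.

\end{document}
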